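\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Nloc}{N_{\mathrm{loc}}}
\newcommand{\Nm}{\mathrm N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\renewcommand{\leq}{\leqslant}
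\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\sgn}{sgn}

\title[Obstructing primes near a multiple fibre]{Obstructing primes near a multiple fibre and the Browning--Lyczak--Smeets conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Browning, Lyczak and Smeets conjectured an asymptotic formula for the number of everywhere locally soluble fibres of a fibration over $\PP^1$ with multiple fibres. We prove that the conjecture is false, already for a rational surface with one double fibre. The reason is that $p$-adic solubility near a multiple fibre can depend on a power residue symbol. We find the power of the logarithm that accounts for this. We prove the resulting upper bound whenever the multiple fibres lie over $0$ and $\infty$, and an asymptotic formula when all other fibres are split. The same exponent governs an Erd\H{o}s--Kac law for the obstructing primes.
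\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Local solubility in families with multiple fibres}
A prime $p$ obstructs the existence of rational points on a variety if the variety has no $p$-adic point. In a one-parameter family, a large prime can obstruct only when the parameter reduces to a point with a degenerate fibre. If that fibre has a component of multiplicity one, then for most parameters the outcome is decided by the way Frobenius permutes its components. Two questions arise when there is no such component.

\begin{question}\label{q:local}
Does the action of Frobenius on the components of a multiple fibre determine the probability that a prime obstructs?
\end{question}

\begin{question}\label{q:count}
How many fibres of bounded height are everywhere locally soluble?
\end{question}

Let $X$ be a smooth, proper, geometrically irreducible variety over $\Q$. As in~\cite{BLS}, a dominant morphism $\pi:X\to\PP^1$ with geometrically integral generic fibre is called a \emph{standard fibration}. We write $X_t=\pi^{-1}(t)$, let $H$ be the usual height on $\PP^1(\Q)$, and put
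\[
\Nloc(\pi,B):=\#\{t\in\PP^1(\Q): H(t)\leq B,\ X_t(\Q_v)\neq\varnothing\text{ for all places }v\}.
\]
A fibre is \emph{split} if it has a geometrically integral open subscheme.

\begin{definition}[Loughran--Smeets, Browning--Lyczak--Smeets]
For a closed point $D\in\PP^1$, let $m_D$ be the least multiplicity of a component of $\pi^{-1}(D)$. The absolute Galois group of the residue field $\kappa(D)$ induces a finite group of permutations of the geometric components of multiplicity $m_D$. Let $\delta_D(\pi)$ be the proportion of these permutations that have a fixed point, and let
\[
\Delta(\pi):=\sum_D(1-\delta_D(\pi)).
\]
\end{definition}

Suppose first that every $m_D$ equals $1$. Extending work of Serre~\cite{Serre}, Loughran and Smeets~\cite{LS} proved that $\Nloc(\pi,B)\ll B^2(\log B)^{-\Delta(\pi)}$. They conjectured that this is sharp if an everywhere locally soluble fibre exists, and Loughran and Matthiesen~\cite{LM} obtained the matching lower bound when the non-split fibres lie over rational points.

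A fibre with $m_D>1$ is called \emph{multiple}. Such fibres make rational points much scarcer, as shown by Colliot-Th\'el\`ene, Skorobogatov and Swinnerton-Dyer~\cite{CSS}. Their effect on $\Nloc$ was studied by Browning, Lyczak and Smeets~\cite{BLS}. We work throughout under the assumption
\begin{equation}\label{eq:standing}
m_D=1\quad\text{for all }D\neq0,\infty,
\end{equation}
and we write
\[
d:=\gcd(m_0,m_\infty),\qquad n_0:=\frac{m_0}{d},\qquad n_\infty:=\frac{m_\infty}{d},\qquad \nu:=\frac1{m_0}+\frac1{m_\infty}.
\]
For $\lambda\in\Q^\times$ let $\pi_\lambda$ be the normalisation of the pull-back of $\pi$ along $y\mapsto\lambda y^d$. In this setting \cite[Conj.~1.5]{BLS} asserts that, if $X$ has an adelic point, then for some $c>0$
\begin{equation}\label{eq:BLS}
\Nloc(\pi,B)\sim c\,\frac{B^\nu}{(\log B)^{\Theta(\pi)}},\qquad\text{where }\ \Theta(\pi):=\min_{\lambda\in\Q^\times}\Delta(\pi_\lambda).
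\end{equation}
Upper bounds supporting~\eqref{eq:BLS} are given in \cite[Th.~1.2, Th.~1.3]{BLS}. If $d=1$ then $\Theta(\pi)=\Delta(\pi)$.

\subsection{Counterexamples}
Our first result disproves~\eqref{eq:BLS}.

\begin{theorem}\label{thm:surface}
The surface
\begin{equation}\label{eq:surface}
y^2=t(x^2-t)(x^2-t-t^2)
\end{equation}
is rational over $\Q$. It has a smooth projective model on which $t$ defines a standard fibration $\pi$ with $m_0=2$, with all other fibres split, and with $\Delta(\pi)=0$. There exists $c>0$ such that
\[
\Nloc(\pi,B)\sim c\,\frac{B^{3/2}}{(\log B)^{1/2}}.
\]
\end{theorem}

The prediction~\eqref{eq:BLS} is $cB^{3/2}$. The missing condition can be read off from the equation. If $p$ is odd and $t=p^2\tau$ with $\tau$ a quadratic non-residue, then the right side of~\eqref{eq:surface} lies in $t(x^2-t)^2(1+p\Z_p)$ for every $x\in\Q_p$, so it is never a square. If $\tau$ is a non-zero quadratic residue, then $(\sqrt t,0)$ is a $p$-adic point. Thus $p$ obstructs for half of the values of $\tau$, although Frobenius fixes a double component. The answer to Question~\ref{q:local} is therefore negative.

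The same failure occurs for every pair of distinct multiplicities.

\begin{theorem}\label{thm:pairs}
Let $m_0\neq m_\infty$ be positive integers. There is a standard fibration $\pi$ with these multiplicities, split outside $\{0,\infty\}$, such that infinitely many smooth fibres have a rational point, $\Delta(\pi)=\Theta(\pi)=0$, and
\[
\Nloc(\pi,B)\sim c\,\frac{B^\nu}{(\log B)^{\eta}}
\]
for some $c>0$, where
\[
\eta:=\sum_{i\in\{0,\infty\}}\Bigg(1-\frac1{\varphi(m_i)}\sum_{a\in(\Z/m_i\Z)^\times}\frac{\gcd(d,a-1)}{\gcd(m_i,a-1)}\Bigg)>0.
\]
\end{theorem}

\subsection{The corrected exponent}
The components of a multiple fibre have to be replaced by those of a cyclic cover. Put $\varpi_0:=t$ and $\varpi_\infty:=1/t$. For $i\in\{0,\infty\}$ let $F_i$ be the set of smooth points of the reduced fibre over $i$ that lie on a component of multiplicity $m_i$. Near a point of $F_i$ we can write
\[
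\varpi_i=\epsilon f^{m_i},
\]
where $f$ is a local equation of $F_i$ and $\epsilon$ is a unit. For $\tau\neq0$ consider the equation $\epsilon z^{m_i}=\tau$ in $F_i\times\Gm$. When $f$ is multiplied by a unit, we multiply $z$ by the same unit. The local equations then glue to a $\mu_{m_i}$-torsor
\[
M_i(\tau)\longrightarrow F_i.
\]
For $\tau=1$ these are the covers used by Denef and Loeser~\cite{DL} in the study of Milnor fibres.

\begin{definition}\label{def:star}
For $\lambda\in\Q^\times$ let $I_0(\lambda)$ and $I_\infty(\lambda)$ be the sets of geometric components of $M_0(\lambda)$ and $M_\infty(1/\lambda)$. Consider the group of permutations of $I_i(\lambda)$ generated by $\Gal(\overline\Q/\Q)$ and by the subgroup $\mu_{n_i}$ of $\mu_{m_i}$. Let $\delta_i^*(\lambda)$ be the proportion of its elements that have a fixed point. We define
\begin{align*}
\Delta^*(\lambda)&:=(1-\delta_0^*(\lambda))+(1-\delta_\infty^*(\lambda))+\sum_{D\neq0,\infty}(1-\delta_D(\pi_\lambda)),\\
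\Theta^*(\pi)&:=\min\{\Delta^*(\lambda):\lambda\in\Q^\times,\ X_\lambda\text{ is smooth and everywhere locally soluble}\}.
\end{align*}
\end{definition}

All the permutation groups involved have bounded degree, so $\Delta^*$ takes finitely many values. Lemma~\ref{lem:compare} shows that $\Delta^*(\lambda)\geq\Delta(\pi_\lambda)$, and hence $\Theta^*(\pi)\geq\Theta(\pi)$.

\begin{theorem}\label{thm:upper}
Let $\pi$ be a standard fibration satisfying~\eqref{eq:standing}. Assume that some fibre over $\Q^\times$ is smooth and everywhere locally soluble. Then for $B\geq3$ we have
\[
\Nloc(\pi,B)\ll\frac{B^\nu}{(\log B)^{\Theta^*(\pi)}}.
\]
\end{theorem}

This sharpens \cite[Th.~1.2, Th.~1.3]{BLS}. It is asked in \cite[\S1.3]{BLS} whether the exponent $\Delta(\pi)$ becomes admissible once a thin set is removed. The proof of Theorem~\ref{thm:upper} shows that it does.

\begin{corollary}\label{cor:thin}
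Let $\pi$ be as in Theorem~\ref{thm:upper}. There is a thin set $Z\subset\PP^1(\Q)$ such that the points outside $Z$ contribute $O(B^\nu(\log B)^{-\Delta(\pi)})$ to $\Nloc(\pi,B)$.
\end{corollary}

\subsection{An asymptotic formula}
Our main result answers Question~\ref{q:count} when there are no further non-split fibres. Nothing is assumed about the dimension of $X$ or about the shape of the fibres over $0$ and $\infty$.

\begin{theorem}\label{thm:asymp}
Let $\pi$ be as in Theorem~\ref{thm:upper}, and assume that the fibre over every closed point other than $0$ and $\infty$ is split. Then there exists $c_\pi>0$ such that
\begin{equation}\label{eq:asymp}
\Nloc(\pi,B)\sim c_\pi\frac{B^\nu}{(\log B)^{\Theta^*(\pi)}}.
\end{equation}
\end{theorem}

When $m_0=m_\infty$ we have $\Delta^*(\lambda)=\Delta(\pi_\lambda)$. In that case Theorem~\ref{thm:asymp} proves~\eqref{eq:BLS} for these fibrations, with the minimum restricted to the twists that have a smooth, everywhere locally soluble fibre. We expect~\eqref{eq:asymp} to hold under the assumptions of Theorem~\ref{thm:upper} alone. We do not prove this; the case $m_0=m_\infty=1$ would already give the lower bound conjectured by Loughran and Smeets over $\PP^1$.

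The proof writes $t=\lambda u^{m_0}/w^{m_\infty}$. Each prime dividing $u$ imposes an $n_0$-th power residue condition on $w$, and each prime dividing $w$ imposes an $n_\infty$-th power residue condition on $u$. We divide the resulting character sum into ranges, as Friedlander and Iwaniec~\cite{FI} and Loughran, Rome and Sofos~\cite{LRS} do for conics. Since $n_0$ and $n_\infty$ are coprime, reciprocity cannot make the two kinds of symbol cancel each other.

\subsection{The number of obstructing primes}
For arbitrary non-split fibres, $\Delta^*$ still gives the exact frequency of obstructing primes. Let
\[
\omega_\pi(t):=\#\{p:X_t(\Q_p)=\varnothing\},\qquad t_\lambda(u,w):=\lambda u^{m_0}/w^{m_\infty},
\]
and let $\mathbf P_B$ be the uniform probability measure on the pairs of positive integers $u\leq B^{1/m_0}$, $w\leq B^{1/m_\infty}$.

\begin{theorem}\label{thm:EK}
Let $\pi$ be a standard fibration satisfying~\eqref{eq:standing}, and fix $\lambda\in\Q^\times$ with $\Delta^*(\lambda)>0$. Then for every $z\in\R$,
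\[
\lim_{B\to\infty}\mathbf P_B\Bigg(\frac{\omega_\pi(t_\lambda(u,w))-\Delta^*(\lambda)\log\log B}{\sqrt{\Delta^*(\lambda)\log\log B}}\leq z\Bigg)=\frac1{\sqrt{2\pi}}\int_{-\infty}^z\mathrm e^{-x^2/2}\,\mathrm dx.
\]
\end{theorem}

The corresponding law for a uniformly chosen point of bounded height is due to Loughran and Sofos~\cite{LSo}.

\begin{notation}
Implied constants may depend on $\pi$; any other dependence is indicated. A function on all but finitely many primes is \emph{Frobenian for} a Galois number field $L$ if it has the form $p\mapsto\gamma(\Frob_p)$ for a class function $\gamma$ on $\Gal(L/\Q)$. Its \emph{mean} is the average of $\gamma$. The absolute norm of an ideal is denoted by $\Nm$. Statements in~\cite{BLS} are quoted and numbered as in its arXiv version.
\end{notation}

\section{Solubility near a multiple fibre}

\subsection{The local criterion}
Let $G\in\Z[r,s]$ be a square-free binary form whose zeros $t=r/s$ are $0$, $\infty$ and the points with singular fibre. Fix a Galois number field $K$ that contains $\mu_{m_0m_\infty}$ and all $d$-th roots of the roots of $G(t,1)$. We take $K$ so large that all geometric components of $M_0(1)$, of $M_\infty(1)$ and of the singular fibres are defined over it.

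Choose a finite set of primes $S$ and a flat model $\mathcal X\to\PP^1_{\Z_S}$ of $\pi$, with $\mathcal X$ smooth and proper over $\Z_S$. The definitions of $F_i$ and $M_i(\tau)$ extend to this model. By spreading out, we may enlarge $S$ so that the following hold.
\begin{itemize}
\item[(S1)] The set $S$ contains the primes dividing $m_0m_\infty$ and the discriminants of $G$ and $K$.
\item[(S2)] Away from $G=0$ the fibres are smooth and geometrically integral. The pull-back of $G=0$ is $\sum_E m_E\mathcal E$, where $E$ runs over its components on $X$, $m_E$ is the multiplicity of $E$, and $\mathcal E$ is the closure of $E$.
\item[(S3)] The locus where $\mathcal F:=\sum_E\mathcal E$ is not smooth over $\Z_S$ is a union of locally closed subschemes that are smooth over $\Z_S$.
\item[(S4)] Reduction modulo a prime of $K$ outside $S$ is bijective on the geometric components of $M_0(1)$, of $M_\infty(1)$ and of the singular fibres. It preserves multiplicities and commutes with Frobenius.
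\item[(S5)] For $p\notin S$, every split fibre over $\PP^1(\F_p)$, and every split $M_i(\tau)$ with $\tau\in\F_p^\times$, has a smooth $\F_p$-point.
\end{itemize}
For (S3) one stratifies the singular locus over $\Q$ into smooth pieces, and (S5) follows from the Lang--Weil estimate. For $p\notin S$ put
\[
A_i(p):=\{\tau\in\F_p^\times:M_i(\tau)(\F_p)\neq\varnothing\},\qquad T(p):=\{x\in\F_p^\times:\mathcal X_x\text{ is not split}\}.
\]
The set $A_i(p)$ is a union of cosets of $\F_p^{\times m_i}$. Since $M_i(\tau)$ is smooth, (S5) shows that $\tau\in A_i(p)$ if and only if Frobenius fixes a geometric component of $M_i(\tau)$.

\begin{proposition}\label{prop:local}
Let $p\notin S$, $t\in\Q_p^\times$ and $i\in\{0,\infty\}$. A bar denotes reduction modulo $p$.
\begin{enumerate}
\item If $t\in\Z_p^\times$ and $\bar t\notin T(p)$, then $X_t(\Q_p)\neq\varnothing$.
\item If $t\in\Z_p^\times$, $\bar t\in T(p)$ and $v_p(G(t,1))=1$, then $X_t(\Q_p)=\varnothing$.
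\item If $0<v_p(\varpi_i(t))<m_i$, then $X_t(\Q_p)=\varnothing$.
\item If $\varpi_i(t)=p^{m_i}\tau$ with $\tau\in\Z_p^\times$, then $X_t(\Q_p)\neq\varnothing$ if and only if $\bar\tau\in A_i(p)$.
\end{enumerate}
\end{proposition}

Parts (1)--(3) are known from~\cite{LS,BLS}. The dependence on $\bar\tau$ in (4) is what changes the exponent.

\begin{proof}
Part (1) follows from (S5) and Hensel's lemma.

Write $t=r/s$ with $r,s\in\Z_p$ coprime. Suppose that $k:=v_p(G(r,s))$ is positive, and let $D$ be the unique closed point of $G=0$ whose closure contains $\bar t$. If $D=i$ then $k=v_p(\varpi_i(t))$. A point of $X_t(\Q_p)$ extends to a point $P\in\mathcal X(\Z_p)$, and by (S2)
\begin{equation}\label{eq:intersection}
k=\sum_{\mathcal E\ni\bar P}m_E\,v_p(f_E(P)),
\end{equation}
where $f_E$ is a local equation of $\mathcal E$. Each term is at least $m_D$, which proves (3).

If $k=m_D$, then~\eqref{eq:intersection} has a single term, with $m_E=m_D$ and $v_p(f_E(P))=1$. In particular, $f:=f_E$ is a local equation of $\mathcal F$. We claim that $\mathcal F$ is smooth over $\Z_S$ at $\bar P$. Otherwise, by (S3) and Hensel's lemma, $\bar P$ lifts to a point $P'\in\mathcal X(\Z_p)$ at which both $f$ and $\mathrm df$ vanish. Taylor expansion about $P'$ then gives $p^2\mid f(P)$, a contradiction.

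If $D\neq0,\infty$ then $m_E=1$, so $\bar P$ is a smooth $\F_p$-point of $\mathcal X_{\bar t}$. This fibre is then split, which proves (2). If $D=i$ then $\bar P\in F_i(\F_p)$. Writing $f(P)=pz$ we get $\tau=\epsilon(P)z^{m_i}$, so $(\bar P,\bar z)\in M_i(\bar\tau)(\F_p)$. This is one direction of (4).

Conversely, let $(\bar P,\bar z)\in M_i(\bar\tau)(\F_p)$. Extend $f$ to a system of \'etale coordinates that vanish at $\bar P$. They identify the points of $\mathcal X(\Z_p)$ reducing to $\bar P$ with $(p\Z_p)^{\dim X}$. Set $f=pz$ and the other coordinates equal to $0$. Then $p^{-m_i}\varpi_i$ is a convergent power series on $\Z_p$, with coefficients in $\Z_p$, that is congruent to $\epsilon(\bar P)z^{m_i}$ modulo $p$. As $p\nmid m_i$, Hensel's lemma shows that it takes the value $\tau$.
\end{proof}

\subsection{The probability that a prime obstructs}
For $\lambda\in\Q^\times$ let $S_\lambda$ be the union of $S$ and the primes with $v_p(\lambda)\neq0$. The field $K_\lambda:=K(\lambda^{1/(m_0m_\infty)})$ is Galois over $\Q$, has degree $O(1)$, and is unramified outside $S_\lambda$. Its discriminant is therefore $\ll H(\lambda)^{O(1)}$. For $p\notin S_\lambda$ define
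\begin{gather*}
g_0(p):=\frac{\#\{w\in\F_p^\times:\lambda w^{-m_\infty}\in A_0(p)\}}{p-1},\qquad
g_\infty(p):=\frac{\#\{u\in\F_p^\times:\lambda^{-1}u^{-m_0}\in A_\infty(p)\}}{p-1},\\
\varrho_\lambda(p):=2-g_0(p)-g_\infty(p)+\#\{y\in\F_p^\times:\lambda y^d\in T(p)\}.
\end{gather*}
Note that $0\leq\varrho_\lambda(p)\leq\Lambda$, where $\Lambda:=2+d\deg G$.

\begin{lemma}\label{lem:frob}
The functions $g_0$, $g_\infty$ and $\varrho_\lambda$ are Frobenian for $K_\lambda$, with means $\delta_0^*(\lambda)$, $\delta_\infty^*(\lambda)$ and $\Delta^*(\lambda)$. We have $g_i(p)>0$ if $p$ splits completely in $K_\lambda$. Furthermore, $\Delta^*(\lambda)$ depends only on the class of $\lambda$ in $\Q^\times/\Q^{\times d}$.
\end{lemma}

\begin{proof}
Fix a prime of $K_\lambda$ above $p$, with Frobenius $\sigma$. Multiplying $z$ by $\lambda^{1/m_0}$ identifies $M_0(1)$ with $M_0(\lambda)$. Hence, by (S4), we may identify $I_0(\lambda)$ with the set of geometric components of $M_0(\bar\lambda)$, on which Frobenius acts as $\sigma$.

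Consider the group of pairs $(w,\xi)\in\F_p^\times\times\overline\F_p^\times$ with $\xi^{n_0}=w^{-n_\infty}$. We have $\xi^{m_0}=w^{-m_\infty}$, so $z\mapsto\xi z$ identifies $M_0(\bar\lambda)$ with $M_0(\bar\lambda w^{-m_\infty})$ over $\overline\F_p$. The Frobenius of the latter corresponds to $\zeta\sigma$, where $\zeta:=\xi^{p-1}\in\mu_{n_0}$. The homomorphism $(w,\xi)\mapsto\zeta$ is surjective: take $(w,\xi)=(c^{n_0},c^{-n_\infty})$ with $c^{n_0(p-1)}=1$ and use $\gcd(n_0,n_\infty)=1$. Every $w$ occurs in exactly $n_0$ pairs, so
\begin{equation}\label{eq:g0}
g_0(p)=\frac1{n_0}\#\{\zeta\in\mu_{n_0}:\zeta\sigma\text{ has a fixed point on }I_0(\lambda)\}.
\end{equation}
This is a class function of $\sigma$, and it is positive at $\sigma=1$. Its mean is $\delta_0^*(\lambda)$, because $\mu_{n_0}\rtimes\Gal(K_\lambda/\Q)$ surjects onto the group in Definition~\ref{def:star}. The same argument applies to $g_\infty$.

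By (S1), (S2) and (S4), the last term of $\varrho_\lambda(p)$ counts the $y\in K_\lambda^\times$ with $G(\lambda y^d,1)=0$ such that $\sigma$ fixes $y$ but fixes no geometric component of $X_{\lambda y^d}$ of multiplicity one. The Galois orbit of such a $y$ is a closed point $D\neq0,\infty$. By the orbit--stabiliser formula, it contributes $1-\delta_D(\pi_\lambda)$ to the mean. So the mean of $\varrho_\lambda$ is $\Delta^*(\lambda)$.

Finally, $\F_p^{\times d}=\F_p^{\times m_0}\F_p^{\times m_\infty}$. Multiplying $\lambda$ by a $d$-th power therefore leaves $\varrho_\lambda(p)$ unchanged for all large $p$, and so does not change its mean.
\end{proof}

For $p\notin S_\lambda$ let $\Omega_p\subset(\Z/p^2\Z)^2$ be the set of $(u,w)$ that satisfy one of the following, where $t=t_\lambda(u,w)$:
\begin{itemize}
\item $v_p(u)=1$, $p\nmid w$ and $\lambda w^{-m_\infty}\notin A_0(p)$;
\item $v_p(w)=1$, $p\nmid u$ and $\lambda^{-1}u^{-m_0}\notin A_\infty(p)$;
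\item $p\nmid uw$, $\bar t\in T(p)$ and $v_p(G(t,1))=1$.
\end{itemize}
Let $\Omega_p'$ be the set of $(u,w)$ with $p^2\mid uw$, or with $p\nmid uw$ and $p^2\mid G(t,1)$.

\begin{lemma}\label{lem:omega}
Let $u,w$ be positive integers and $t=t_\lambda(u,w)$. If $(u,w)\in\Omega_p$ then $X_t(\Q_p)=\varnothing$. If $X_t(\Q_p)=\varnothing$ then $(u,w)\in\Omega_p\cup\Omega_p'$. Moreover,
\[
\sigma_p:=\frac{\#\Omega_p}{p^4}=\Big(1-\frac1p\Big)^2\frac{\varrho_\lambda(p)}p\qquad\text{and}\qquad\frac{\#\Omega_p'}{p^4}\ll\frac1{p^2}.
\]
\end{lemma}

\begin{proof}
The first two assertions follow from Proposition~\ref{prop:local}. The first two conditions defining $\Omega_p$ have densities $(1-1/p)^2(1-g_i(p))/p$. If $p\nmid uw$ then $t=\lambda y^d$ with $y=u^{n_0}w^{-n_\infty}$, and $y$ is uniformly distributed in $(\Z/p^2\Z)^\times$ because $\gcd(n_0,n_\infty)=1$. The non-zero roots of $G(\lambda y^d,1)$ modulo $p$ are simple, so exactly one of the $p$ lifts of each is a root modulo $p^2$. This gives the density of the third condition and the bound for $\Omega_p'$.
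\end{proof}

\subsection{Comparison of the exponents}

\begin{lemma}\label{lem:compare}
For $i\in\{0,\infty\}$, the numbers $\delta_i(\pi_\lambda)$ and $\delta_i(\pi)$ are the proportions of elements of $\Gal(K_\lambda/\Q)$ with a fixed point on $I_i(\lambda)/\mu_{n_i}$ and on $I_i(\lambda)/\mu_{m_i}$ respectively. Consequently,
\[
\delta_i^*(\lambda)\leq\delta_i(\pi_\lambda)\leq\delta_i(\pi),
\]
and the first inequality is an equality if $n_i=1$.
\end{lemma}

\begin{proof}
By symmetry we may take $i=0$. The assertion on $\delta_0(\pi)$ holds because $F_0=M_0(\lambda)/\mu_{m_0}$. Near a general point of a component of multiplicity $m$, the pull-back of $\pi$ has the equation $\lambda y^d=\epsilon f^m$. On its normalisation, the components of $y=0$ have multiplicity $m/\gcd(m,d)$. This is at least $n_0$, with equality exactly when $m=m_0$. In that case the normalisation is the \'etale cover $\epsilon(f^{n_0}/y)^d=\lambda$, whose restriction to $F_0$ is $M_0(\lambda)/\mu_{n_0}$. This proves the assertion on $\delta_0(\pi_\lambda)$. If $\zeta\in\mu_{n_0}$ and $\zeta\sigma$ fixes an element of $I_0(\lambda)$, then $\sigma$ fixes its $\mu_{n_0}$-orbit. The remaining claims follow.
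\end{proof}

\section{Sieving by the obstructing primes}

\subsection{Auxiliary estimates}
We need Chebotarev's theorem in the Siegel--Walfisz range.

\begin{lemma}\label{lem:cheb}
Let $A\geq1$ and $x\geq3$. Let $L$ be a Galois number field of degree at most $A$ whose discriminant satisfies $|d_L|\leq(\log x)^A$. If $\gamma$ is a class function on $\Gal(L/\Q)$ with $|\gamma|\leq A$ and mean $\bar\gamma$, then
\[
\sum_{p\leq x,\ p\nmid d_L}\gamma(\Frob_p)=\bar\gamma\,\mathrm{Li}(x)+O_A\Big(\frac{x}{(\log x)^A}\Big).
\]
\end{lemma}

\begin{proof}
By Lagarias and Odlyzko~\cite[Th.~1.3]{LO}, the error is $\ll_A x^\beta+x\exp(-c_A\sqrt{\log x})$ for some $c_A>0$. Here $\beta$ is the possible exceptional zero of $\zeta_L$, which is real and simple. By Stark~\cite[Th.~3]{Stark} it is a zero of the zeta function of a quadratic subfield of $L$. Siegel's theorem then gives $1-\beta\gg_A(\log x)^{-1/2}$.
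\end{proof}

Let $U,W\geq1$ and let $k$ be square-free with no prime factor in $S_\lambda$. Splitting into residue classes modulo $k^2$ gives
\begin{equation}\label{eq:level}
\#\{u\leq U,\ w\leq W:(u,w)\in\Omega_p\text{ for all }p\mid k\}=UW\prod_{p\mid k}\sigma_p+O(k^4(U+W)).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:upper}}
Call a pair of positive integers $(u,w)$ \emph{reduced for $\lambda$} if $uw$ is square-free and has no prime factor in $S_\lambda$. Write $\lambda=r_0/s_0$ in lowest terms with $s_0>0$. For a reduced pair, the condition $H(t_\lambda(u,w))\leq B$ is equivalent to
\begin{equation}\label{eq:UW}
u\leq U:=(B/|r_0|)^{1/m_0}\quad\text{and}\quad w\leq W:=(B/s_0)^{1/m_\infty}.
\end{equation}
Let $N_\lambda(B)$ be the number of reduced pairs satisfying~\eqref{eq:UW} for which the fibre over $t_\lambda(u,w)$ is smooth and everywhere locally soluble. Distinct reduced pairs give distinct points, so $N_\lambda(B)\leq\Nloc(\pi,B)$. Since $t_\lambda(u,w)\in\lambda\Q^{\times d}$, Lemma~\ref{lem:frob} shows that
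\begin{equation}\label{eq:vanish}
N_\lambda(B)=0\quad\text{whenever }\Delta^*(\lambda)<\Theta^*(\pi).
\end{equation}

Let $\mathcal R$ be the set of $\lambda\in\Q^\times$ such that for each $p\notin S$ we have $v_p(\lambda)=0$, $v_p(\lambda)>m_0$ or $v_p(\lambda)<-m_\infty$. Suppose that $t\in\Q^\times$ and that $X_t$ is everywhere locally soluble. By Proposition~\ref{prop:local}(3) we can write $t=t_\lambda(u,w)$ in a unique way with $\lambda\in\mathcal R$ and $(u,w)$ reduced for $\lambda$. Namely, $u$ and $w$ are the products of the primes $p\notin S$ with $v_p(t)=m_0$ and $v_p(t)=-m_\infty$ respectively. Hence
\begin{equation}\label{eq:decomp}
\Nloc(\pi,B)=\sum_{\lambda\in\mathcal R}N_\lambda(B)+O(1).
\end{equation}

\begin{proposition}\label{prop:uniform}
For all $\varepsilon>0$, $\lambda\in\Q^\times$ and $B\geq3$ we have
\[
N_\lambda(B)\ll_\varepsilon\frac{H(\lambda)^\varepsilon}{|r_0|^{1/m_0}s_0^{1/m_\infty}}\cdot\frac{B^\nu}{(\log B)^{\Delta^*(\lambda)}}.
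\]
\end{proposition}

\begin{proof}
Put $h:=H(\lambda)^{\varepsilon/(2\Lambda)}$. The trivial bound $N_\lambda(B)\leq UW$ suffices if $h\geq\sqrt{\log B}$ or if $B$ is bounded in terms of $\varepsilon$. In the remaining case $H(\lambda)$ is at most a power of $\log B$, so that $\min(U,W)\geq B^c$ with $c:=1/(2m_0m_\infty)$.

Let $z:=B^{c/100}$ and $z_0:=C_\varepsilon\mathrm e^h$. If $C_\varepsilon$ is large enough, then $z_0$ exceeds $2\Lambda$ and every prime in $S_\lambda$, and the discriminant of $K_\lambda$ is at most $(\log z_0)^{O_\varepsilon(1)}$ in absolute value. We may assume that $z_0<z$. Lemmas~\ref{lem:frob}, \ref{lem:omega} and~\ref{lem:cheb}, with partial summation, give
\[
\sum_{z_0<p\leq z}\sigma_p=\Delta^*(\lambda)\log\frac{\log z}{\log z_0}+O_\varepsilon(1).
\]
The pairs counted by $N_\lambda(B)$ avoid $\Omega_p$ for all these primes, and $\sigma_p\leq\Lambda/p\leq1/2$. Selberg's sieve~\cite[Th.~4.1]{HR} and~\eqref{eq:level} therefore yield
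\[
N_\lambda(B)\ll UW\prod_{z_0<p\leq z}(1-\sigma_p)+(U+W)\sum_{k\leq z^2}3^{\omega(k)}k^4,
\]
where $\omega(k)$ is the number of prime factors of $k$. The first term is $\ll_\varepsilon UW(h/\log B)^{\Delta^*(\lambda)}$, and $h^{\Delta^*(\lambda)}\leq H(\lambda)^\varepsilon$. The second is $\ll z^{11}(U+W)\ll UWB^{-c/2}$.
\end{proof}

Choose $\varepsilon>0$ with $(m_i+1)(1/m_i-\varepsilon)>1$ for both $i$. Using $H(\lambda)\leq|r_0|s_0$ and comparing with an Euler product, we see that
\begin{equation}\label{eq:converge}
\sum_{\lambda\in\mathcal R}\frac{H(\lambda)^\varepsilon}{|r_0|^{1/m_0}s_0^{1/m_\infty}}<\infty.
\end{equation}
Theorem~\ref{thm:upper} follows from \eqref{eq:vanish}, \eqref{eq:decomp}, \eqref{eq:converge} and Proposition~\ref{prop:uniform}. \qed

\subsection{Proof of Corollary~\ref{cor:thin}}
Let $Z$ be the set of $t\in\Q^\times$ that are $\ell$-th powers in $K$ for some prime $\ell\mid d$. The kernel of $\Q^\times/\Q^{\times\ell}\to K^\times/K^{\times\ell}$ is the finite group $H^1(\Gal(K/\Q),\mu_\ell)$. Hence $Z$ is a finite union of cosets of the groups $\Q^{\times\ell}$, and so it is thin. Moreover, $t_\lambda(u,w)\in Z$ if and only if $\lambda\in Z$.

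Let $\lambda\notin Z$, and let $D\neq0,\infty$ be the closed point given by a root $\alpha$ of $G(t,1)$. Since $\mu_d\subset K$ and $\alpha\in K^{\times d}$, Kummer theory shows that $y^d-\alpha/\lambda$ is irreducible over $K$. Thus exactly one closed point $D'$ lies above $D$, and $\kappa(D')$ is linearly disjoint from $K$ over $\kappa(D)$. It follows that $\delta_{D'}(\pi_\lambda)=\delta_D(\pi)$. With Lemma~\ref{lem:compare} this gives $\Delta^*(\lambda)\geq\Delta(\pi)$. It remains to sum Proposition~\ref{prop:uniform} over $\lambda\in\mathcal R\setminus Z$, using~\eqref{eq:converge}. \qed

\subsection{Proof of Theorem~\ref{thm:EK}}
We use the truncation and moment argument of \cite[\S30]{Bil}. Implied constants may depend on $\lambda$. Put $R:=B^{1/\log\log\log B}$.

With probability $1-o(1)$ the integer $G(r_0u^{m_0},s_0w^{m_\infty})$ is non-zero. It has size $B^{O(1)}$, and every obstructing prime outside $S_\lambda$ divides it. So only $O(\log\log\log B)$ obstructing primes exceed $R$. By Lemma~\ref{lem:omega} and the analogue of~\eqref{eq:level} for $\Omega_p'$, the expected number of $p\leq R$ with $(u,w)\in\Omega_p'$ is $O(1)$. We may therefore replace $\omega_\pi(t_\lambda(u,w))$ by
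\[
\omega^\flat(u,w):=\#\{p\leq R:p\notin S_\lambda,\ (u,w)\in\Omega_p\}.
\]

Let $Y$ be a sum of independent Bernoulli variables with means $\sigma_p$, indexed by the primes $p\leq R$ outside $S_\lambda$. By Lemmas~\ref{lem:frob}, \ref{lem:omega} and~\ref{lem:cheb}, both the mean and the variance of $Y$ equal
\[
\Delta^*(\lambda)\log\log B+O(\log\log\log\log B).
\]
The summands are bounded and the variance tends to infinity, so the normalised moments of $Y$ tend to those of the standard Gaussian. For fixed $j$, expanding the $j$-th power and using~\eqref{eq:level} shows that the $j$-th moments of $\omega^\flat$ and $Y$ differ by $O_j(R^{5j}B^{-1/(m_0m_\infty)})$. This saves a power of $B$, so the normalised moments of $\omega^\flat$ have the same limits. The method of moments completes the proof. \qed

\section{The asymptotic formula}

In \S\S\ref{s:char}--\ref{s:equi} we fix $\lambda\in\Q^\times$ and let implied constants depend on it. We abbreviate $\delta_i^*(\lambda)$ to $\delta_i^*$. We extend $g_0$ and $g_\infty$ to multiplicative functions supported on the square-free integers with no prime factor in $S_\lambda$. Continuous characters of
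\[
\mathcal U:=\prod_{p\in S_\lambda}\Z_p^\times
\]
are viewed as Dirichlet characters. Let $\Psi_i$ be the group of such characters $\psi$ with $g_i\psi=g_i$. By Lemma~\ref{lem:frob}, each $\psi\in\Psi_i$ equals $1$ at the primes outside $S_\lambda$ that split completely in $K_\lambda$. It therefore factors through $\Gal(K_\lambda/\Q)$, and so $\Psi_i$ is finite.

\subsection{Auxiliary results on character sums}\label{s:char}

\begin{lemma}\label{lem:mean}
Let $i\in\{0,\infty\}$.
\begin{enumerate}
\item There is $C_i>0$ such that for every fixed character $\psi$ of $\mathcal U$ and every fixed $k\geq1$,
\[
\sum_{\substack{n\leq x\\ \gcd(n,k)=1}}g_i(n)\psi(n)=\Bigg(C_i\mathbf 1_{\psi\in\Psi_i}\prod_{p\mid k}\Big(1+\frac{g_i(p)}p\Big)^{-1}+o(1)\Bigg)x(\log x)^{\delta_i^*-1}.
\]
\item Let $A\geq1$ and $k\leq x^A$. Let $\chi$ be a Dirichlet character of order at most $A$ and modulus at most $(\log x)^A$, whose conductor has a prime factor outside $S_\lambda$. Then
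\[
\sum_{\substack{n\leq x\\ \gcd(n,k)=1}}g_i(n)\chi(n)\ll_A\frac x{(\log x)^A}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following form of the Selberg--Delange theorem~\cite[Th.~1]{GK}. Let $F$ be multiplicative with $|F|\leq1$, and suppose that $\sum_{p\leq x}F(p)\log p=\alpha x+O_A(x(\log x)^{-A})$ for all $A$. Then
\[
\sum_{n\leq x}F(n)=\frac{x(\log x)^{\alpha-1}}{\Gamma(\alpha)}\prod_p\Big(1-\frac1p\Big)^\alpha\sum_{j\geq0}\frac{F(p^j)}{p^j}+O_F\big(x(\log x)^{\Re\alpha-2}\big).
\]
The summand in (1) is Frobenian at the primes, so the hypothesis holds by Lemma~\ref{lem:cheb}. If $\psi\in\Psi_i$ then $\alpha=\delta_i^*>0$ and the Euler product is positive. Otherwise $\Re(g_i\psi)<g_i$ on some Frobenius class, and so $\Re\alpha<\delta_i^*$. This proves (1).

In (2), the function $g_i\chi$ is Frobenian for the compositum of $K_\lambda$ with the cyclic field cut out by $\chi$. This compositum has degree $O_A(1)$ and discriminant $\ll_A(\log x)^{O_A(1)}$. The mean of $g_i\chi$ is $0$, because $\chi$ is non-trivial on an inertia group that acts trivially on $K_\lambda$.

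Put $R:=\exp(\sqrt{\log x})$. There are $O(xR^{-1/2})$ integers $n\leq x$ with no prime factor above $R$, see \cite[Th.~III.5.1]{Ten}. Write each remaining square-free $n$ as $n'p$, where $p$ is its largest prime factor. For fixed $n'\leq x/R$, the prime $p$ runs over an interval contained in $[R,x/n']$, subject to $p\nmid k$. By Lemma~\ref{lem:cheb} the sum over $p$ is $\ll_A x(n')^{-1}(\log x)^{-A-1}+\log x$. Summing over $n'$ proves (2).
\end{proof}

For an ideal $\fa$ of $\Z[\mu_e]$ prime to $e$, let $(\cdot/\fa)_e$ be the $e$-th power residue symbol. It vanishes at arguments not prime to $\fa$, and for $e=1$ it is the indicator function of coprimality. For ideals $\fa\subset\Z[\mu_e]$ and $\fb\subset\Z[\mu_f]$ prime to $ef$, put
\[
\Phi_{e,f}(\fa,\fb):=\Big(\frac{\Nm\fb}{\fa}\Big)_e\Big(\frac{\Nm\fa}{\fb}\Big)_f.
\]
This is completely multiplicative in each variable, and it vanishes unless $\gcd(\Nm\fa,\Nm\fb)=1$. The use of H\"older's inequality in the next proof is standard, see for example \cite[\S5]{FIMR}.

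\begin{lemma}\label{lem:bilinear}
Let $e,f$ be coprime positive integers with $ef>1$, and let $C\geq1$. There are $\theta,C'>0$ such that the following holds for all $Y_1,Y_2\geq2$ with $Y_1\leq Y_2^C$. If $\alpha_\fa,\beta_\fb$ have modulus at most $1$ and are supported on ideals of square-free norm prime to $ef$, then
\[
\Sigma:=\sum_{\Nm\fa\leq Y_1}\sum_{\Nm\fb\leq Y_2}\alpha_\fa\beta_\fb\Phi_{e,f}(\fa,\fb)\ll_{e,f,C}Y_1^{1-\theta}Y_2(\log Y_2)^{C'}.
\]
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_{e,f}$. Throughout, $\fa,\fa_1,\fa_2$ have square-free norm prime to $ef$, and $\fc\subset\Z[\mu_f]$ is prime to $ef$. By Artin reciprocity,
\[
\chi(\fc):=\Phi(\fa_1,\fc)\overline{\Phi(\fa_2,\fc)}
\]
is a ray class character of $\Q(\mu_f)$ whose modulus has norm $\ll Y_1^{O(1)}$.

Suppose that $\Nm\fa_1\neq\Nm\fa_2$. Some prime $p$ divides exactly one of the two norms, say $\Nm\fa_1$, and $p$ is unramified in $\Q(\mu_f)$. On an inertia group above $p$, the character $\fc\mapsto(\Nm\fc/\fa_1)_e$ has order $e$. The Kummer character $\fc\mapsto(\Nm\fa_1/\fc)_f$ has order $f$ there, since $p^2\nmid\Nm\fa_1$. As $e$ and $f$ are coprime, $\chi$ has order $ef>1$ on this inertia group, so it is not principal. Landau's form of the P\'olya--Vinogradov inequality~\cite{Landau} now gives
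\begin{equation}\label{eq:landau}
\sum_{\Nm\fc\leq x}\chi(\fc)\ll Y_1^{c_1}x^{1-c_2},
\end{equation}
with $c_1,c_2>0$ depending only on $e$ and $f$.

Fix an integer $j\geq C(c_1+1)/c_2$. By H\"older's inequality and multiplicativity,
\[
|\Sigma|^j\ll Y_1^{j-1}\sum_{\fa}\Big|\sum_\fb\beta_\fb\Phi(\fa,\fb)\Big|^j=Y_1^{j-1}\sum_{\Nm\fc\leq Y_2^j}\beta'_\fc\sum_{\Nm\fa\leq Y_1}\alpha'_\fa\Phi(\fa,\fc),
\]
where $|\alpha'_\fa|\leq1$ and $|\beta'_\fc|$ is at most the number of ways to write $\fc$ as a product of $j$ ideals. Cauchy's inequality gives
\[
|\Sigma|^{2j}\ll Y_1^{2j-2}Y_2^j(\log Y_2)^{O(1)}\sum_{\fa_1,\fa_2}\Big|\sum_{\Nm\fc\leq Y_2^j}\Phi(\fa_1,\fc)\overline{\Phi(\fa_2,\fc)}\Big|.
\]
There are $\ll Y_1(\log Y_1)^{O(1)}$ pairs with equal norms, and we bound their inner sums trivially. By~\eqref{eq:landau} the other pairs contribute $\ll Y_1^{2+c_1}Y_2^{j(1-c_2)}\leq Y_1Y_2^j$. Hence $|\Sigma|^{2j}\ll Y_1^{2j-1}Y_2^{2j}(\log Y_2)^{O(1)}$, and we may take $\theta=1/(2j)$.
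\end{proof}

\subsection{Equidistribution of the unobstructed pairs}\label{s:equi}
Let $\mathcal A$ be the set of pairs $(u,w)$, reduced for $\lambda$, such that
\[
\lambda w^{-m_\infty}\in A_0(p)\ \text{ for all }p\mid u,\qquad \lambda^{-1}u^{-m_0}\in A_\infty(p)\ \text{ for all }p\mid w.
\]

\begin{proposition}\label{prop:equi}
There is $C_\lambda>0$ with the following property. Let $\psi_0,\psi_\infty$ be fixed characters of $\mathcal U$, and let $U,W\to\infty$ with $\log U\asymp\log W$. Then
\[
\sum_{\substack{(u,w)\in\mathcal A\\ u\leq U,\ w\leq W}}\psi_0(u)\psi_\infty(w)=\big(C_\lambda\mathbf 1_{\psi_0\in\Psi_0}\mathbf 1_{\psi_\infty\in\Psi_\infty}+o(1)\big)\frac{UW}{(\log U)^{1-\delta_0^*}(\log W)^{1-\delta_\infty^*}}.
\]
\end{proposition}

\begin{proof}
Let $p\notin S_\lambda$. Since $m_0\mid n_0m_\infty$, the indicator function of $\{w\in\F_p^\times:\lambda w^{-m_\infty}\in A_0(p)\}$ is invariant under multiplication by $n_0$-th powers. It is therefore a linear combination of characters of order dividing $n_0$. The characters modulo $p$ of exact order $e$ correspond bijectively to the primes $\fp\subset\Z[\mu_e]$ of norm $p$, through $\fp\mapsto(\cdot/\fp)_e$. So the indicator function equals
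\[
\sum_{e\mid n_0}\ \sum_{\substack{\fp\subset\Z[\mu_e]\\ \Nm\fp=p}}c_e(\fp)\Big(\frac w\fp\Big)_e,\qquad |c_e(\fp)|\leq1,\qquad c_1(p)=g_0(p).
\]
The condition on $u$ has a similar expansion, with coefficients $c'_f$ for $f\mid n_\infty$ and $c_1'(p)=g_\infty(p)$. Extend the coefficients multiplicatively. The sum in the proposition becomes
\begin{equation}\label{eq:expanded}
\sum_{(\fa_e)_{e\mid n_0}}\ \sum_{(\fb_f)_{f\mid n_\infty}}\psi_0(u)\psi_\infty(w)\prod_ec_e(\fa_e)\prod_fc_f'(\fb_f)\prod_{e,f}\Phi_{e,f}(\fa_e,\fb_f).
\end{equation}
Here $\fa_e\subset\Z[\mu_e]$ and $\fb_f\subset\Z[\mu_f]$, and each of $u:=\prod_e\Nm\fa_e\leq U$ and $w:=\prod_f\Nm\fb_f\leq W$ is square-free with no prime factor in $S_\lambda$. The coprimality of $u$ and $w$ is enforced by the factors $\Phi_{e,f}$. We call the variables other than $\fa_1$ and $\fb_1$ \emph{oscillating}. Let $L:=(\log U)^A$, where $A$ is a large constant.

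\emph{Terms in which an oscillating variable has norm greater than $L$.} Order the oscillating variables and group these terms according to the first one of norm greater than $L$. By symmetry we may suppose that it is $\fa_e$, with $e>1$. If every $\fb_f$ has norm at most $W^{1/(2n_\infty)}$, then $w\leq W^{1/2}$, and such terms contribute $\ll UW^{1/2}(\log U)^{O(1)}$. Group the others according to the least $f$ with $\Nm\fb_f>W^{1/(2n_\infty)}$.

Fix all variables except $\fa_e$ and $\fb_f$, and write $u=u'\Nm\fa_e$ and $w=w'\Nm\fb_f$. Apart from $\Phi_{e,f}(\fa_e,\fb_f)$, every factor and every summation condition involves at most one of the two free variables. Since $e\mid n_0$ and $f\mid n_\infty$, the integers $e,f$ are coprime. So Lemma~\ref{lem:bilinear} applies, with
\[
Y_1=U/u'>L,\qquad Y_2=W/w'>W^{1/(2n_\infty)},\qquad C=O(1).
\]
It bounds the double sum by $\ll UW(u'w')^{-1}L^{-\theta}(\log U)^{C'}$. Summing over the fixed variables gives $\ll UWL^{-\theta}(\log U)^{O(1)}$, where $\theta$ and the exponent $O(1)$ do not depend on $A$. We choose $A$ so that this is $O(UW(\log U)^{-3})$.

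\emph{Terms in which the oscillating variables have norm at most $L$ and are not all trivial.} By symmetry we may suppose that $\fa_e\neq(1)$ for some $e>1$. Fix all variables except $\fb_1=(n)$ and write $w=w'n$. Up to a factor of modulus at most $1$, the sum over $n$ is
\[
\sum_{\substack{n\leq W/w'\\ \gcd(n,uw')=1}}g_\infty(n)\chi(n),\qquad\chi:=\psi_\infty\prod_{e>1}\Big(\frac{\cdot}{\fa_e}\Big)_e.
\]
The character $\chi$ has bounded order and modulus $\ll L^{n_0}$, and its conductor has a prime factor outside $S_\lambda$. Also $w'\leq L^{n_\infty}$. By Lemma~\ref{lem:mean}(2) the sum is $O_{A'}(W(\log W)^{-A'})$ for every $A'$. There are $\ll UL^{O(1)}$ choices for the fixed variables, so these terms also contribute $O(UW(\log U)^{-3})$.

\emph{Terms in which all oscillating variables are trivial.} Put $h_i:=g_i\psi_i$. By M\"obius inversion, what remains of~\eqref{eq:expanded} is
\[
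\sum_{\substack{u\leq U,\ w\leq W\\ \gcd(u,w)=1}}h_0(u)h_\infty(w)=\sum_{k\geq1}\mu(k)h_0(k)h_\infty(k)\sum_{\substack{u\leq U/k\\ \gcd(u,k)=1}}h_0(u)\sum_{\substack{w\leq W/k\\ \gcd(w,k)=1}}h_\infty(w).
\]
The terms with $k>\min(U,W)^{1/2}$ contribute $O(UW\min(U,W)^{-1/2})$. Since $|h_i|\leq g_i$, Lemma~\ref{lem:mean}(1) with trivial character and no coprimality condition bounds each other term by $O(k^{-2}UW(\log U)^{\delta_0^*-1}(\log W)^{\delta_\infty^*-1})$. We may thus apply Lemma~\ref{lem:mean}(1) term by term, by dominated convergence. This proves the proposition with
\[
C_\lambda:=C_0C_\infty\prod_p\Big(1-\frac{g_0(p)g_\infty(p)}{(p+g_0(p))(p+g_\infty(p))}\Big)>0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:asymp}}
We first evaluate $N_\lambda(B)$ for a fixed $\lambda\in\Q^\times$. By the splitness assumption and (S4), $T(p)$ is empty for $p\notin S$. Proposition~\ref{prop:local} therefore shows that a reduced pair lies in $\mathcal A$ if and only if the fibre over $t_\lambda(u,w)$ has a $\Q_p$-point for all $p\notin S_\lambda$.

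Let $\mathcal H\subset\mathcal U^2$ be the annihilator of $\Psi_0\times\Psi_\infty$, which is an open subgroup. Let $U,W$ be as in~\eqref{eq:UW}. We apply Proposition~\ref{prop:equi} with $xU,yW$ in place of $U,W$, for fixed $x,y\in(0,1]$. The number of $(u,w)\in\mathcal A$ satisfying~\eqref{eq:UW} is asymptotic to a positive multiple of $B^\nu(\log B)^{-\Delta^*(\lambda)}$. By Weyl's criterion, the corresponding points
\[
(u,w,u/U,w/W)\in\mathcal U^2\times[0,1]^2
\]
become equidistributed for the product of the Haar measure on $\mathcal H$ and the Lebesgue measure.

Let $\mathcal V$ be the set of $(a,b,x,y)\in\mathcal U^2\times(0,1]^2$ with the following two properties:
\begin{itemize}
\item for each $p\in S_\lambda$, the fibre over $\lambda a_p^{m_0}/b_p^{m_\infty}$ is smooth and has a $\Q_p$-point;
\item the fibre over $\sgn(\lambda)x^{m_0}/y^{m_\infty}$ is smooth and has a real point.
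\end{itemize}
Then $N_\lambda(B)$ counts those of the above points that lie in $\mathcal V$. For every place $v$ the set $\pi(X(\Q_v))$ is closed, by properness. Its points with smooth fibre are interior points, by the implicit function theorem. So $\mathcal V$ is open, and on its boundary either $xy=0$ or one of the fibres is singular. The boundary thus has measure zero, and we obtain
\begin{equation}\label{eq:single}
N_\lambda(B)=(c_\lambda+o(1))\frac{B^\nu}{(\log B)^{\Delta^*(\lambda)}},
\end{equation}
where $c_\lambda$ is a positive multiple of the measure of $\mathcal V$. If $X_\lambda$ is smooth and everywhere locally soluble, then $\mathcal V$ contains a point $(1,1,x,y)$ with $x,y\in(0,1)$. In that case $c_\lambda>0$.

Now divide~\eqref{eq:decomp} by $B^\nu(\log B)^{-\Theta^*(\pi)}$. By~\eqref{eq:vanish} only the $\lambda$ with $\Delta^*(\lambda)\geq\Theta^*(\pi)$ contribute. Proposition~\ref{prop:uniform} and~\eqref{eq:converge} allow us to pass to the limit term by term. This gives
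\[
\lim_{B\to\infty}\frac{\Nloc(\pi,B)}{B^\nu(\log B)^{-\Theta^*(\pi)}}=c_\pi:=\sum_{\substack{\lambda\in\mathcal R\\ \Delta^*(\lambda)=\Theta^*(\pi)}}c_\lambda<\infty.
\]
Finally, let $\lambda\in\Q^\times$ attain the minimum in Definition~\ref{def:star}. Since $\Nloc(\pi,B)\geq N_\lambda(B)$, the estimate~\eqref{eq:single} shows that $c_\pi\geq c_\lambda>0$. \qed

\section{The counterexamples}

\subsection{A family of superelliptic curves}
For $m\geq2$ and $t\neq0$ consider the affine curve
\[
C^{(m)}_t:\qquad y^m=t\prod_{j=0}^{m-1}(x^m-t-jt^m),
\]
and let $C_t^{(1)}$ be a point.

\begin{lemma}\label{lem:curve}
Let $m\geq2$, let $k$ be a field of characteristic $0$, and let $t\in k^\times$.
\begin{enumerate}
\item The curve $C_t^{(m)}$ is geometrically integral. If $t\in k^{\times m}$, it has a smooth $k$-point.
\end{enumerate}
Suppose further that $k$ is complete for a discrete valuation $v:k^\times\to\Z$ with $v(m)=0$.
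\begin{enumerate}
\setcounter{enumi}{1}
\item If $v(t)<0$, then $C_t^{(m)}$ has a smooth $k$-point.
\item If $v(t)>0$ and $t\notin k^{\times m}$, then $C_t^{(m)}(k)=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constants $t+jt^m$ are distinct, so every non-zero root $x$ of the right side is simple and gives a smooth point $(x,0)$. The factor with $j=0$ has non-zero roots over $\bar k$, so Eisenstein's criterion gives geometric integrality. That factor has a root in $k$ if $t\in k^{\times m}$, which proves (1). For (2), the factor with $j=1$ has the root $t(1+t^{1-m})^{1/m}\in k$, by Hensel's lemma.

In (3), every unit congruent to $1$ is an $m$-th power. Since $t\notin k^{\times m}$, we must have $v(x^m-t)\leq v(t)<v(t^m)$ for all $x\in k$. The right side is thus $t(x^m-t)^m$ times a unit congruent to $1$. It is non-zero and is not an $m$-th power.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pairs}}
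Let $V\to\Gm$ be the smooth locus of the family $C_t^{(m_0)}\times C_{1/t}^{(m_\infty)}$. By Hironaka's theorem it extends to a morphism $\pi:X\to\PP^1$, where $X$ is smooth and projective and contains $V$ as a dense open subset. By Lemma~\ref{lem:curve}(1), $\pi$ is a standard fibration and its fibres over $\Gm$ are split. A smooth fibre $X_t$, or the generic fibre, contains $V_t$ as a dense open subset. By the implicit function theorem, it has a point over a complete discretely valued field if and only if $V_t$ does.

We next determine the multiplicity at $0$. Suppose that $\pi^{-1}(0)$ has a component of multiplicity $m$. A transversal arc through a general point of it gives a point of the generic fibre over $\overline\Q((t^{1/m}))$. Lemma~\ref{lem:curve}(3) then forces $m_0\mid m$. On the other hand, Lemma~\ref{lem:curve}(1) and~(2) give a point of the generic fibre over $\Q((s))$, where $s^{m_0}=t$. It extends to a point $P\in X(\Q[[s]])$, and as in~\eqref{eq:intersection} we have
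\[
m_0=\sum_{E\ni P(0)}m_E\,v_s(f_E(P)).
\]
Hence $P$ meets a single component, its multiplicity is $m_0$, and its local equation satisfies $f(P)=zs+O(s^2)$ with $z\in\Q^\times$. So the least multiplicity at $0$ is indeed $m_0$. Furthermore, $P(0)$ is a smooth point of the reduced fibre, and $(P(0),z)$ is a $\Q$-point of $M_0(1)$. The Galois group therefore fixes an element of $I_0(1)$, and Lemma~\ref{lem:compare} gives $\delta_0(\pi_1)=\delta_0(\pi)=1$. The same argument applies at $\infty$. All other fibres are split, so
\[
\Delta(\pi)=\Delta(\pi_1)=\Theta(\pi)=0.
\]

By Lemma~\ref{lem:curve} and Proposition~\ref{prop:local}(4), we have $A_i(p)=\F_p^{\times m_i}$ for $p\notin S$. Using $\F_p^{\times d}=\F_p^{\times m_0}\F_p^{\times m_\infty}$, we find for $p\notin S_\lambda$ that
\[
g_i(p)=\begin{cases}\dfrac{\gcd(d,p-1)}{\gcd(m_i,p-1)},&\text{if }\bar\lambda\in\F_p^{\times d},\\[2mm] 0,&\text{otherwise.}\end{cases}
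\]
Lemma~\ref{lem:frob} and Dirichlet's theorem now give
\begin{equation}\label{eq:eta}
\Delta^*(\lambda)\geq\Delta^*(1)=\eta\quad\text{for all }\lambda\in\Q^\times.
\end{equation}
If $\lambda$ is an $m_0m_\infty$-th power, then $\Delta^*(\lambda)=\Delta^*(1)$, and $X_\lambda$ has a rational point by Lemma~\ref{lem:curve}(1). All but finitely many of these fibres are smooth. Hence $\Theta^*(\pi)=\eta$, and the asymptotic formula follows from Theorem~\ref{thm:asymp}.

Every quotient of greatest common divisors in the definition of $\eta$ is at most $1$. Since $m_0\neq m_\infty$, we have $d<m_i$ for some $i$, and the quotient with $a=1$ is then $d/m_i<1$. Thus $\eta>0$. \qed

\begin{remark}
The decomposition~\eqref{eq:decomp} and Proposition~\ref{prop:uniform} use solubility only at the primes outside $S$, and $S$ may be enlarged freely. By~\eqref{eq:eta}, the bound $O(B^\nu(\log B)^{-\eta})$ persists for these fibrations if solubility is required only outside a fixed finite set of places. Lower bounds for this variant of $\Nloc$ are the subject of \cite[\S7]{BLS}. Our examples show that a lower bound of the order in~\eqref{eq:BLS} cannot hold for every fibration that is split outside $\{0,\infty\}$.
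\end{remark}

\subsection{Proof of Theorem~\ref{thm:surface}}
The surface~\eqref{eq:surface} is the case $(m_0,m_\infty)=(2,1)$ of the construction above, for which $\nu=3/2$ and $\eta=1/2$. It only remains to prove that it is rational. The birational substitution
\[
k=t/x^2,\qquad x'=t/x,\qquad y'=y/x^3
\]
transforms~\eqref{eq:surface} into $y'^2=k(1-k)(1-k-x'^2)$. This is a smooth conic over $\Q(k)$ with the point $(x',y')=(1-k,k(1-k))$. Its function field is therefore purely transcendental over $\Q$. \qed

\end{document}
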